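\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{cl}
\newcommand{\cl}[1]{\par\medskip\refstepcounter{cl}\noindent(\thecl) \emph{#1}\par\medskip}
\newcommand{\eps}{\varepsilon}

\title{Ramsey numbers of generalized hedgehogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{hedgehog} $H_t^{k,s}$ is the $k$-graph obtained from the complete $s$-graph on $t$ vertices by adding $k-s$ private vertices to each edge. We determine all $k,s,q$ for which its $q$-color Ramsey number is polynomial in $t$: this happens if and only if $k>q(s-1)$. For $s=2$, we show that the growth is polynomial for $q<k$, superpolynomial but quasi-polynomial for $k\le q\le\binom k2$, and exponential for $q>\binom k2$. In the middle range, the logarithm of the Ramsey number is $(\log t)^{1+\Theta(1/k)}$ when $q=k$, and $(\log t)^{2-o(1)}$ when $q>k^2/4$.
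\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}
Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. A \emph{$k$-graph} is a $k$-uniform hypergraph. A set of vertices is \emph{stable} if no edge lies inside it, and $\alpha(G)$ is the largest size of such a set in $G$. For a $k$-graph $H$, let $R_q(H)$ be the least $n$ such that every $q$-coloring of the $k$-subsets of $[n]$ contains a monochromatic copy of $H$. Asymptotic notation refers to $t\to\infty$, with constants that may depend on the other parameters.

For $2\le s<k$, the \emph{hedgehog} $H_t^{k,s}$ has a set of $t$ vertices, its \emph{body}, and one edge for each $s$-subset of the body. That edge consists of the subset and $k-s$ further vertices that lie in no other edge. Hedgehogs are the basic examples of hypergraphs whose Ramsey numbers depend strongly on the number of colors. We ask for which $(k,s,q)$ the number $R_q(H_t^{k,s})$ is bounded by a polynomial in $t$. Several cases have been studied:

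\begin{itemize}
\item Conlon, Fox and R\"odl \cite{CFR} proved that $R_2(H_t^{3,2})\le 4t^3$ (see also \cite{FL}), while $R_4(H_t^{3,2})=2^{\Theta(t)}$. A construction of Kostochka and R\"odl \cite{KR} gives $R_2(H_t^{4,3})\ge2^{\Omega(t)}$.
\item Dubroff, Gir\~ao, Hurley and Yap \cite{DGHY} introduced the general family, and proved a polynomial bound for $q=2$ and $k=2s-1$.
\item For three colors, it was shown in \cite{CFR} that $R_3(H_t^{3,2})\le t^{O(\log t)}$, and that a polynomial bound is equivalent to a case of the multicolor Erd\H{o}s--Hajnal conjecture. Hajebi \cite{Haj} recently disproved that case.
\end{itemize}

We answer the question for all parameters.

\begin{theorem}\label{thm:main}
Let $2\le s<k$ and $q\ge2$. Then $R_q(H_t^{k,s})$ is bounded by a polynomial in $t$ if and only if $k>q(s-1)$.
\end{theorem}

\subsection{Growth rates}
For $s=2$ we can say considerably more.

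\begin{theorem}\label{thm:rates}
Let $k\ge3$ and $q\ge2$, and write $R=R_q(H_t^{k,2})$.
\begin{enumerate}[\rm(a)]
\item If $q<k$, then $\log R=\Theta(\log t)$.
\item If $k\le q\le\binom k2$, then $(\log t)^{1+\frac1{k-1}-o(1)}\le\log R\le O(\log^2t)$.
\item If $q=k$, then $\log R\le O\big((\log t)^{1+1/\lfloor(k-1)/2\rfloor}\big)$.
\item If $q>k^2/4$, then $\log R\ge\Omega(\log^2t/\log\log t)$.
\item If $q>\binom k2$, then $\log R=\Theta(t)$.
\end{enumerate}
\end{theorem}

Thus there are exactly three types of growth, and by (b) and (c) the middle type includes infinitely many different rates. For $k=q=3$, part (d) shows that the upper bound of \cite{CFR} is sharp up to a factor $\log\log t$ in the exponent. In that case the amplification theorem of \cite{Haj} yields $\log R\ge\Omega((\log t)^{4/3})$.

Our bounds leave two things open. We do not remove the factor $\log\log t$, and we do not find the exact power of $\log t$ when $k\le q\le k^2/4$.

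\subsection{Organization}
Section~\ref{sec:systems} deduces both theorems from three lemmas about edge-colored graphs. Lemma~\ref{lem:cycles} is proved in Section~\ref{sec:cycles}, Lemma~\ref{lem:triangles} in Section~\ref{sec:triangles}, and Lemma~\ref{lem:upper} in Section~\ref{sec:upper}.

\section{From hedgehogs to colorings}\label{sec:systems}

Fix $k,s,q$. A \emph{$t$-system} on a set $V$ consists of $s$-graphs $G_1,\ldots,G_q$ on $V$, not necessarily edge-disjoint, such that $\alpha(G_i)<t$ for all $i$, and no set of at most $k$ vertices contains an edge of every $G_i$. Let $f(t)$ be the largest number of vertices of a $t$-system. The next lemma extends the argument of \cite[Theorem~2]{CFR}.

\begin{lemma}\label{lem:reduction}
Let $t\ge k$ and $v=|V(H_t^{k,s})|\le kt^s$. Then
\[f(t)<R_q(H_t^{k,s})\le qv(f(t)+1)^k+1.\]
\end{lemma}

\begin{proof}
Given a $t$-system, give each $k$-set a color $i$ such that it contains no edge of $G_i$. The body of a hedgehog of color $i$ would be stable in $G_i$. This proves the first inequality, and shows that $f(t)$ is finite.

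Let $m=f(t)+1$. Edgeless $s$-graphs show that $m\ge t\ge k$. Let $n=qvm^k+1$, and suppose that a $q$-coloring of the $k$-subsets of $[n]$ has no monochromatic $H_t^{k,s}$. Put an $s$-set $e$ in $G_i$ if there is a set $W_{e,i}$ of at most $v$ vertices, disjoint from $e$, that meets every $k$-set of color $i$ containing $e$. A stable $t$-set of $G_i$ could be extended greedily, one edge at a time, to a hedgehog of color $i$. So $\alpha(G_i)<t$.

Call a $k$-set \emph{bad} if it contains an edge of every $G_i$. A bad set of color $i$ contains some $e\in E(G_i)$ and a vertex of $W_{e,i}$, so there are at most $qvn^{k-1}$ bad sets. A random $m$-subset of $[n]$ contains on average at most $qvn^{k-1}(m/n)^k<1$ of them. Some $m$-set therefore contains none, and since $m\ge k$ it carries a $t$-system. This contradicts $m>f(t)$.
\end{proof}

A \emph{partial $q$-coloring} of $V$ is a list of edge-disjoint graphs $G_1,\ldots,G_q$ on $V$. It is \emph{$t$-rich} if $\alpha(G_i)<t$ for all $i$. A cycle in $\bigcup_iG_i$ is \emph{rainbow} if its edges lie in distinct graphs $G_i$. Our lower bounds come from the following two lemmas.

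\begin{lemma}\label{lem:cycles}
Let $q\ge2$ and $h\ge3$. For large $t$, there is a $t$-rich partial $q$-coloring with no rainbow cycle of length at most $h$, on $n$ vertices, where
\[\log n=\Omega\Big(\log t\cdot\big(\log t/\log\log t\big)^{1/(h-1)}\Big).\]
\end{lemma}

\begin{lemma}\label{lem:triangles}
Let $q\ge2$. For large $t$, there is a $t$-rich partial $q$-coloring with no rainbow triangle, on $n$ vertices, where $\log n=\Omega(\log^2t/\log\log t)$.
\end{lemma}

A version of Lemma~\ref{lem:cycles} with a smaller exponent, sufficient for Theorem~\ref{thm:main}, can also be derived from \cite[Theorem~1.1]{Haj}, which rests on the slice rank method. Our proof is elementary. The third lemma gives the upper bounds.

\begin{lemma}\label{lem:upper}
Let $s=2$ and $q\le\binom k2$. Then $\log f(t)=O(\log^2t)$. If $q=k$ and $j=\lfloor(k-1)/2\rfloor$, then $\log f(t)=O((\log t)^{1+1/j})$.
\end{lemma}

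\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Lemma~\ref{lem:cycles})]
Suppose that $k>q(s-1)$, and consider a $t$-system on $V$. Each $G_i$ has fewer than $t$ isolated vertices. So if $|V|\ge qt$, some vertex lies in an edge of every $G_i$. These $q$ edges cover at most $q(s-1)+1\le k$ vertices, which is impossible. Hence $f(t)<qt$, and Lemma~\ref{lem:reduction} gives a polynomial bound.

Now suppose that $k\le q(s-1)$. Let $u=\lfloor t^{1/(s-1)}\rfloor$, and take a $u$-rich partial coloring $G_1,\ldots,G_q$ from Lemma~\ref{lem:cycles} with $h=\max\{q,3\}$. Its number of vertices is superpolynomial in $t$. Let $G_i'$ be the $s$-graph of all $s$-vertex cliques of $G_i$. By Lemma~\ref{lem:reduction}, it remains to show:

\cl{\label{st:system}$G_1',\ldots,G_q'$ form a $t$-system.}

Since $\binom{s+u-2}{s-1}\le u^{s-1}\le t$ and $\alpha(G_i)<u$, the Erd\H{o}s--Szekeres bound gives $\alpha(G_i')<t$. Suppose that edges $e_i\in E(G_i')$, for $i\in[q]$, cover at most $k$ vertices. The incidence graph between $[q]$ and these vertices has $qs$ edges and at most $q+k\le qs$ vertices, so it has a cycle. We obtain distinct vertices $x_1,\ldots,x_\ell$ and distinct indices $i_1,\ldots,i_\ell$, with $2\le\ell\le q$, such that $x_rx_{r+1}\in E(G_{i_r})$ for all $r$ modulo $\ell$. If $\ell=2$, this contradicts edge-disjointness, and otherwise it is a forbidden rainbow cycle. This proves \eqref{st:system}, and with it the theorem.
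\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates} (assuming Lemmas~\ref{lem:cycles}--\ref{lem:upper})]
Part (a) follows from Theorem~\ref{thm:main}. By Lemma~\ref{lem:reduction} we have $\log R=\Theta(\log f(t))$, so Lemma~\ref{lem:upper} gives (c) and the upper bound in (b).

If at most $k$ vertices of a partial $q$-coloring span all colors, then one edge of each color forms a graph with $q$ edges and at most $k$ vertices. This graph has a cycle if $q\ge k$, and by Mantel's theorem it has a triangle if $q>k^2/4$. In these two cases the colorings of Lemma~\ref{lem:cycles} (with $h=k$) and of Lemma~\ref{lem:triangles}, respectively, are therefore $t$-systems. This gives the lower bounds in (b) and (d).

For (e), take $n=2^{\Omega(t)}$ with $qn^t(1-1/q)^{\binom t2}<1$. A uniformly random $q$-coloring of the pairs of $[n]$ is $t$-rich with positive probability, and it is then a $t$-system because $q>\binom k2$. Conversely, in a $t$-system each pair is a non-edge of some $G_i$. Coloring it with such an $i$ and applying Ramsey's theorem gives $f(t)\le q^{qt}$.
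\end{proof}

\section{Excluding short rainbow cycles}\label{sec:cycles}

Both constructions produce a coloring in which every large set has many edges of each color. Say that a partial coloring of $V$ is \emph{$(D,\beta)$-dense} if, for every $i$, each $U\subseteq V$ with $|U|\ge2^{-D}|V|$ contains at least $\beta|U|^2$ ordered pairs that are adjacent in $G_i$. We pass from density to richness by the counting method of Kleitman and Winston \cite{KW}, followed by random sampling.

\begin{lemma}\label{lem:sample}
Let $D\ge8$, $0<\beta\le1$ and $t\ge\max\{q,5D/\beta\}$. If some $(D,\beta)$-dense partial $q$-coloring has no rainbow cycle of length at most $h$, then the same is true of some $t$-rich partial $q$-coloring on $\lfloor2^{D/4}\rfloor$ vertices.
\end{lemma}

\begin{proof}
Fix $i$ and a tuple in $V^t$ whose entries form a stable set in $G_i$. Start with $U=V$, and repeat the following while $|U|\ge2^{-D}|V|$. Call a vertex of $U$ \emph{heavy} if it has at least $\beta|U|/2$ neighbors in $G_i[U]$; there are at least $\beta|U|/2$ heavy vertices. If some entry of the tuple is heavy, select the first such entry and delete its neighbors from $U$. Otherwise delete all heavy vertices.

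The set $U$ always contains all entries. Each step multiplies $|U|$ by at most $1-\beta/2$, so there are at most $\lceil2D/\beta\rceil\le t/2$ steps. Running the procedure on the selected entries alone produces the same final set. Summing over the possible sets of selected positions, we see that a uniformly random tuple is stable with probability at most $2^t\cdot2^{-Dt/2}$.

Let $n=\lfloor2^{D/4}\rfloor$, choose $v_1,\ldots,v_n\in V$ uniformly and independently, and give the pair $ab$ of $[n]$ the color of $v_av_b$, if it has one. The result fails to be $t$-rich with probability at most $qn^t2^{t-Dt/2}\le q2^{-t}<1$. A rainbow cycle in it maps to a closed walk in $V$ whose edges have distinct colors, and such a walk contains a rainbow cycle.
\end{proof}

The construction below is the hypergraph power of Gishboliner, Hajebi and Li \cite{GHL}, applied to a different base. The choice of the sets $e_a$ and the use of Shearer's inequality are theirs. We need that inequality in its entropy form \cite{CGFS}: if $x$ is a random vector and each coordinate lies in at least $h$ of the sets $e_1,\ldots,e_\eta$, then $\sum_a\mathrm H(x|_{e_a})\ge h\,\mathrm H(x)$.

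\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Let $\eta$ be a large integer, let $\Gamma$ be the set of $h$-subsets of $[\eta]$, and let $e_a=\{\omega\in\Gamma:a\in\omega\}$ for $a\in[\eta]$. Put
\[m=|e_a|=\binom{\eta-1}{h-1},\qquad L=\lceil\log(2m)\rceil,\qquad d=2Lm+3,\qquad T=2qL(d+1).\]
Two distinct strings in $\{0,1\}^T$ have \emph{type} $i\in[q]$ if the first position where they differ is congruent to $i$ modulo $q$. Let $V=(\{0,1\}^T)^\Gamma$. Join $x,y\in V$ in $G_i$ if, for some $a$, the strings $x_\omega,y_\omega$ are distinct and have type $i$ for all $\omega\in e_a$.

\cl{\label{st:nocycle}$G_1,\ldots,G_q$ form a partial coloring with no rainbow cycle of length at most $h$.}

Any $h$ of the sets $e_a$ have a common element. In particular, the graphs are edge-disjoint. Given a cycle of length at most $h$, there is a coordinate $\omega$ in which the type of each of its edges equals the color of that edge. Consider the first position at which the strings in coordinate $\omega$ are not all equal. At least two edges of the cycle change that bit, and they have the same type. This proves \eqref{st:nocycle}.

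\cl{\label{st:product}Let $i\in[q]$. Let $\lambda$ be the uniform measure on $(\{0,1\}^T)^m$, and let $\nu\le2^d\lambda$ be a probability measure. With probability at least $2^{-24qLm-1}$, two independent samples from $\nu$ have type $i$ in all $m$ coordinates.}

Cut each string into $d+1$ consecutive \emph{windows} of length $2qL$. In each window, call the $2L$ positions congruent to $i$ modulo $q$ \emph{active}, and the others \emph{passive}. We maintain a current window in each coordinate, and a subcube $Q$ that fixes exactly the bits in earlier windows and the passive bits in current windows. Write $\rho=\nu(Q)/\lambda(Q)$. Start with the first windows, fixing their passive bits so that $\rho\ge1$.

Suppose that, in some coordinate, one value of the current active bits has probability more than $1/(2m)\ge2^{-L}$ under $\nu(\cdot\mid Q)$. Fix those bits to that value, which multiplies $\rho$ by at least $2^L$. Then move to the next window in that coordinate, and fix its passive bits so that $\rho$ does not decrease. Since $\nu\le2^d\lambda$, this step occurs at most $d/L$ times, so we never run out of windows.

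At the end at most $2qL(m+d/L)\le12qLm$ bits are fixed, and so $\nu(Q)\ge\lambda(Q)\ge2^{-12qLm}$. Two independent samples from $\nu(\cdot\mid Q)$ agree on the current active bits of a given coordinate with probability at most $1/(2m)$. With probability at least $1/2$ this happens in no coordinate, and then all $m$ first differences are at active positions. This proves \eqref{st:product}.

\cl{\label{st:dense}The coloring is $(D,\beta)$-dense, where $D=\eta Lm/h$ and $\beta=2^{-27qLm}$.}

Let $|U|\ge2^{-D}|V|$ and let $x$ be uniform on $U$. Each $\omega$ lies in exactly $h$ of the sets $e_a$, so Shearer's inequality gives
\[\sum_a\mathrm H(x|_{e_a})\ge h(T|\Gamma|-D)=\eta(mT-Lm).\]
Choose $a$ with $\mathrm H(x|_{e_a})\ge mT-Lm$, and let $g$ be the density of the law of $x|_{e_a}$ with respect to $\lambda$. Under this law, $\log g$ has mean at most $Lm$. Its negative part has mean at most $1$, because $z\log(1/z)\le1$ for $0<z\le1$. By Markov's inequality, $\log g\le2Lm+2$ with probability at least $1/2$. Conditioning on this event gives a measure $\nu\le2^d\lambda$. By \eqref{st:product}, two independent elements of $U$ are adjacent in $G_i$ with probability at least $2^{-24qLm-3}\ge\beta$. This proves \eqref{st:dense}.
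\medskip

Finally, take $\eta$ maximal with $5D/\beta\le t$. Since $Lm=\Theta(\eta^{h-1}\log\eta)$, we have $Lm=\Theta(\log t)$ and $\eta=\Theta\big((\log t/\log\log t)^{1/(h-1)}\big)$. The lemma follows from \eqref{st:nocycle}, \eqref{st:dense} and Lemma~\ref{lem:sample}.
\end{proof}

\section{Excluding rainbow triangles}\label{sec:triangles}

For triangles we place a sparse colored graph at every level of a binary tree, and leave uncolored each pair that could complete a rainbow triangle. The sparse graph comes from the deletion method of Erd\H{o}s \cite{Erd}.

\begin{lemma}\label{lem:seed}
For fixed $q$ and large $N$, there is a partial coloring $F_1,\ldots,F_q$ of $[N]$ with the following properties. The union of the $F_i$ has maximum degree at most $N^{1/8}$ and no cycle of length at most $6$. Any two sets of at least $N^{19/20}$ vertices are joined by an edge of each $F_i$.
\end{lemma}

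\begin{proof}
Let $p=N^{-9/10}$. On $2N$ vertices, independently give each pair color $i$ with probability $p$ for each $i$, and no color otherwise. With probability $1-o(1)$ all degrees are at most $N^{1/8}$. The expected number of cycles of length at most $6$ is $O(N^{3/5})$. For $y=\lfloor N^{19/20}/2\rfloor$, the probability that some color is missing between two disjoint $y$-sets is at most $q(2N)^{2y}e^{-py^2}=o(1)$. Take a good outcome and delete $N$ vertices, including one from each short cycle. The last property follows because any two sets of size at least $2y$ contain disjoint $y$-subsets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triangles}]
Let $M$ be a large integer, $N=2^M$ and $T=\lfloor M^2/\log M\rfloor$. Take $F_1,\ldots,F_q$ from Lemma~\ref{lem:seed}, with union $F$. Let $P$ be the graph on $[N]$ joining $x$ and $y$ whenever they have a common neighbor $z$ in $F$ such that $zx$ and $zy$ have different colors.

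\cl{\label{st:P}The graph $P$ has maximum degree at most $N^{1/4}$ and clique number at most $q$.}

The degree bound is immediate. As $F$ has no cycle of length at most $6$, two vertices have at most one common neighbor, and if each two of three vertices have a common neighbor, then it is the same one. So all vertices of a clique of $P$ with at least two vertices are joined in $F$ to a single vertex, by edges of distinct colors. This proves \eqref{st:P}.
\medskip

Let $V=\{0,1\}^T\times[N]^T$. The \emph{level} of a pair $(a,x),(b,y)\in V$ with $a\ne b$ is the least $\ell$ with $a_\ell\ne b_\ell$. Put such a pair in $G_i$ if
\[x_\ell y_\ell\in E(F_i)\qquad\text{and}\qquad x_jy_j\notin E(P)\ \text{ for all }j<\ell.\]
This is a partial coloring. In any colored triangle, two edges have the same level $\ell$, and the third, say $(a,x)(b,y)$, has a larger level. If the first two had different colors, then $x_\ell y_\ell\in E(P)$, and the third would be uncolored. Hence there is no rainbow triangle. We show that:

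\cl{\label{st:dense2}The coloring is $(T/2,2^{-CM})$-dense for some $C=C(q)$.}

Fix $i$ and $U\subseteq V$ with $|U|\ge2^{-T/2}|V|$. We maintain an index $\ell$ and a set $W\subseteq U$ whose elements $(a,x)$ all agree in $a_1,\ldots,a_{\ell-1}$, starting with $\ell=1$ and $W=U$. Call $j\in[T]$ \emph{thin} if, for each value of $(x_1,\ldots,x_{j-1})$, at most $N^{19/20}$ values of $x_j$ occur with it in $W$. A thin index stays thin when $W$ shrinks.

For $b\in\{0,1\}$, let $W_b$ be the set of elements of $W$ with $a_\ell=b$. Split each $W_b$ into \emph{classes} according to $(x_1,\ldots,x_{\ell-1})$. A value $z\in[N]$ is \emph{popular} in a class $K$ if at least $|K|/(2N)$ elements of $K$ have $x_\ell=z$. At least half of the elements of each class have a popular value. A class is \emph{varied} if it has at least $N^{19/20}$ popular values. We repeatedly perform the first of the following steps that applies, and stop when none does.

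\begin{enumerate}[(i)]
\item If $|W_b|<|W|/T$ for some $b$, replace $W$ by $W_{1-b}$ and increase $\ell$ by one.
\item Suppose that there are $j<\ell$ and $(a,x)\in W$ such that at least $|W|/(8T^2)$ elements $(a',y)\in W$ satisfy $x_jy_j\in E(P)$. Replace $W$ by the set of those elements. By \eqref{st:P}, the index $j$ is now thin.
\item Suppose that for some $b$, at least half of $W_b$ lies in classes that are not varied. Replace $W$ by the set of elements of those classes with a popular value; there are at least $|W|/(4T)$ of them. The index $\ell$ is now thin. Increase $\ell$ by one.
\end{enumerate}

Let $\sigma$ be the number of steps of types (ii) and (iii) performed so far. For a fixed $j$, the values $x_j$ used in steps of type (ii) form a clique of $P$, so there are at most $q$ such steps. Hence at least $\sigma/(q+1)$ indices are thin. Steps of type (i) together cost a factor of at most $(1-1/T)^{-T}\le4$. Therefore, at all times,
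\[\tfrac14(8T^2)^{-\sigma}|U|\le|W|\le2^{-(\ell-1)}N^{-\sigma/(20(q+1))}|V|.\]
For large $M$ we have $8T^2\le N^{1/(40(q+1))}$, and it follows that
\[\ell-1+\frac{\sigma M}{40(q+1)}\le\frac T2+2.\]
So $\ell$ never exceeds $T$, the procedure stops, and $\sigma=O(M/\log M)$. In particular, the final set satisfies $|W|\ge2^{-O(M)}|U|$.

Say that two elements $(a,x),(a',y)$ of this set \emph{conflict} if $x_jy_j\in E(P)$ for some $j<\ell$. Whether they conflict depends only on their classes. Since (i) and (ii) do not apply, each element conflicts with at most $|W|/(8T)\le|W_1|/8$ others. Since (iii) does not apply, at least $|W_0||W_1|/8$ pairs in $W_0\times W_1$ lie in products $K\times K'$ of varied classes that do not conflict. For each such product, Lemma~\ref{lem:seed} gives an edge of $F_i$ between a popular value of $K$ and one of $K'$. So $K\times K'$ contains at least $|K||K'|/(4N^2)$ edges of $G_i$. In total, $G_i[U]$ has at least
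\[\frac{|W_0||W_1|}{32N^2}\ge\frac{|W|^2}{32T^2N^2}\ge2^{-O(M)}|U|^2\]
edges. This proves \eqref{st:dense2}.
\medskip

Now take $M=\lfloor(\log t)/(C+1)\rfloor$. For large $t$, Lemma~\ref{lem:sample} applies with $h=3$, and gives the required coloring on $\lfloor2^{T/8}\rfloor$ vertices.
\end{proof}

\section{Finding all colors on few vertices}\label{sec:upper}

The first bound in Lemma~\ref{lem:upper} is the argument of Erd\H{o}s and Hajnal \cite{EH}; we include it because our graphs may share edges. For both bounds we pass to a critical subset, as in \cite{CSSS}.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $t\ge k$, let $G_1,\ldots,G_q$ be a $t$-system on $V$, and let $0<\eps\le1/2$. Write $\alpha_i(Y)=\alpha(G_i[Y])$. Choose a nonempty $X\subseteq V$ minimizing $|X|^{-\eps}\prod_i\alpha_i(X)$, and put $\mu(Y)=|Y|/|X|$ for $Y\subseteq X$. Comparing $X$ with $V$ shows that:

\cl{\label{st:size}$\log|V|\le\log|X|+(q/\eps)\log t$.}

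Comparing $X$ with a subset $Y$ gives $\alpha_i(Y)\ge\mu(Y)^\eps\alpha_i(X)$ for every $i$. We deduce:

\cl{\label{st:pair}Let $A,B\subseteq X$ be disjoint. If $G_i$ has no edge between them, then $\mu(A)^\eps+\mu(B)^\eps\le1$. If each vertex of $A$ has at most $|B|/(2t)$ neighbors in $B$ in $G_i$, then $\mu(A)^\eps+(\mu(B)/2)^\eps\le1$.}

In the first case, $\alpha_i(X)\ge\alpha_i(A)+\alpha_i(B)$. In the second, a largest stable subset of $A$ has fewer than $t$ vertices, so it has no neighbors in some $B'\subseteq B$ with $|B'|\ge|B|/2$. Then $\alpha_i(X)\ge\alpha_i(A)+\alpha_i(B')$. This proves \eqref{st:pair}.
\medskip

For the first bound, let $\theta=(2t)^{-k-2}$ and $\eps=1/(2\log(1/\theta))$, so that $\theta^\eps>1/2$. By \eqref{st:size}, it suffices to show that $|X|<k$. Suppose not, and choose disjoint $X_1,\ldots,X_k\subseteq X$, each of measure at least $1/(2k)$. Fix a map $\chi$ from the pairs of $[k]$ onto $[q]$.

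We choose $v_r\in X_r$ for $r=1,\ldots,k$ in turn. We require $v_r$ to have more than $|X_l|/(2t)$ neighbors in $X_l$ in $G_{\chi(rl)}$ for each $l>r$, and we then replace $X_l$ by those neighbors. Throughout, every set has measure at least $(2t)^{1-k}/(2k)\ge k\theta$. By \eqref{st:pair}, each $l$ rules out a subset of $X_r$ of measure less than $\theta$, so the choice is always possible. But then $\{v_1,\ldots,v_k\}$ contains an edge of every $G_i$, a contradiction.

For the second bound, let $q=k$ and $\eps=(\log t)^{-1/j}/20$. By \eqref{st:size}, it suffices to show that $|X|<t^4$; suppose not. Let $N_i(A)$ be the set of vertices of $X$ with a neighbor in $A$ in $G_i$.

\cl{\label{st:expand}If $\mu(A)\ge t^{-2}$, then $\mu(N_i(A))\ge\mu(A)^\eps/2\ge t^{-2}$.}

Apply \eqref{st:pair} to $A$ and $B=X\setminus(A\cup N_i(A))$. It gives $\mu(B)\le\mu(B)^\eps\le1-\mu(A)^\eps$. The set $A\setminus N_i(A)$ is stable in $G_i$, so its measure is at most $t^{-3}$. Since $\mu(A)^\eps\ge1/t$, this proves \eqref{st:expand}.
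\medskip

As $\alpha(G_i)<t$, at most $t(|X|/t^2+1)<|X|/2$ vertices have degree less than $|X|/t^2$ in $G_i[X]$. So there is $v\in X$ such that $A_1=N_1(\{v\})$ and $B_1=N_k(\{v\})$ both have measure at least $t^{-2}$. Define $A_r=N_r(A_{r-1})$ for $2\le r\le k-j-1$, and $B_r=N_{k+1-r}(B_{r-1})$ for $2\le r\le j$. By \eqref{st:expand} and induction, $\log(1/\mu(A_r))$ and $\log(1/\mu(B_r))$ are at most $2\eps^{r-1}\log t+2$.

Choose disjoint sets $A\subseteq A_{k-j-1}$ and $B\subseteq B_j$, each containing at least a third of its superset. Since $k-j-1\ge j$, both $\eps\log(1/\mu(A))$ and $\eps\log(1/\mu(B))$ are at most
\[2\eps^j\log t+4\eps<1.\]
Thus $\mu(A)^\eps+\mu(B)^\eps>1$, and by \eqref{st:pair} some edge of $G_{k-j}$ joins $A$ to $B$. It completes a closed walk of length $k$ through $v$ whose edges lie in $G_1,\ldots,G_k$, in this order. That walk has at most $k$ vertices, a contradiction.
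\end{proof}

\begin{thebibliography}{99}

\bibitem{CSSS} M.~Chudnovsky, A.~Scott, P.~Seymour and S.~Spirkl. Erd\H{o}s--Hajnal for graphs with no 5-hole. \emph{Proc. Lond. Math. Soc.} 126 (2023), 997--1014.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl and J.~B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{CFR} D.~Conlon, J.~Fox and V.~R\"odl. Hedgehogs are not colour blind. \emph{J. Comb.} 8 (2017), 475--485.

\bibitem{DGHY} Q.~Dubroff, A.~Gir\~ao, E.~Hurley and C.~Yap. Tower gaps in multicolour Ramsey numbers. arXiv:2202.14032.

\bibitem{Erd} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. Ramsey-type theorems. \emph{Discrete Appl. Math.} 25 (1989), 37--52.

\bibitem{FL} J.~Fox and R.~Li. On Ramsey numbers of hedgehogs. arXiv:1902.10221.

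\bibitem{GHL} L.~Gishboliner, S.~Hajebi and X.~Li. Off-diagonal Ramsey numbers of 3-graphs. arXiv:2610.32644.

\bibitem{Haj} S.~Hajebi. Lexicographic amplification for directed hypergraphs. arXiv:2612.06264.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KR} A.~V. Kostochka and V.~R\"odl. On Ramsey numbers of uniform hypergraphs with given maximum degree. \emph{J. Combin. Theory Ser. A} 113 (2006), 1555--1564.

\end{thebibliography}
\end{document}
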